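# Approximation Schemes for Persuasion with Limited Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender who can use only $k$ signals has to decide which of the receiver's $n$ actions she will ever recommend, and in which states. In general her optimal utility is NP-hard to approximate within any constant factor. For independent actions, Gradwohl, Hahn, Hoefer and Smorodinsky obtained a ratio approaching $1-1/e$, provided that some optimal scheme never gives the receiver bad news. They asked what is possible without this condition.

We give an efficient polynomial-time approximation scheme for every $k$ and all independent instances with values in $[0,1]$. It extends to priors that are mixtures of a bounded number of product distributions. It loses an additive $\varepsilon$ in sender utility, and its recommendations are $\varepsilon$-persuasive. Under the earlier condition we obtain the multiplicative ratio $1-\varepsilon$ for arbitrary nonnegative sender values, with exact persuasiveness in the absence of near-ties. Some slack in the incentives is necessary in general: for every fixed $k\ge 2$, beating the ratio $1-1/k$ with exactly persuasive schemes is #P-hard.

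## 1 Introduction

A platform that advises consumers usually knows much more than it can say. It may track thousands of products, while its interface and the attention of its users support only a small vocabulary of recommendations. It also has interests of its own, and consumers take its advice only if doing so serves them.

Bayesian persuasion [14] is the standard model for this situation. A *sender* $\mathcal S$ commits to a randomized map from states of nature to signals. A *receiver* $\mathcal R$ sees the signal and takes one of $n$ actions. With $n$ signals, $\mathcal S$ solves a linear program. With $k<n$ signals, she must also select the actions that she is going to recommend.

Consider an example. An established product is worth $0$ or $1$ to the consumer, with equal probability, and nothing to the platform. There are also many niche products. Each is independently *suitable* with probability $1/k$, and is then worth $1/4$ to the consumer and $1$ to the platform. An unsuitable product is worthless to both.

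The platform can select $k-1$ niche products and proceed as follows. If a selected product is suitable, it recommends one such product with probability $1$ when the established product is bad, and with probability $1/3$ when it is good. In all other cases it recommends the established product. A niche recommendation lowers the expected value of the established product to $1/4$, so the consumer follows the advice. For large $k$ the platform earns about $\frac23(1-1/e)$.

Two difficulties are visible here. First, profitable signals bring bad news. They leave $\mathcal R$ with less than the best a-priori value $\varrho_E=1/2$, so they must be correlated with actions other than the recommended one. Second, signals compete for the states in which several selected products are suitable.

Gradwohl, Hahn, Hoefer and Smorodinsky [12] exclude the first difficulty by assuming *$\varrho_E$-optimality*: some optimal scheme gives $\mathcal R$ at least $\varrho_E$ after every signal. The second difficulty costs them a factor $1-1/e$, which is tight for their relaxation. They leave general independent instances open. This paper addresses both difficulties.

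**Results and Contribution.** We study *$r$-mixture instances*, in which the actions are independent given a hidden class that takes $r$ values. Independent instances are the case $r=1$, and every prior is a mixture for some $r$. Let $\mathrm{OPT}_k$ be the optimal sender utility with $k$ signals.

Our main result, in Section 3, is an approximation scheme for these instances. For values in $[0,1]$ and any $k$, it computes an $\varepsilon$-persuasive scheme with at most $k$ signals and utility at least $\mathrm{OPT}_k-\varepsilon$. The algorithm is deterministic. Its running time is $F(r,\varepsilon)$ times a fixed polynomial in the input size. To our knowledge, no approximation scheme for all $k$ was known even for independent instances with an outside option.

Section 4 gives multiplicative and exact guarantees.

- For $\varrho_E$-optimal independent instances, we obtain the ratio $1-\varepsilon$ for arbitrary nonnegative sender values. The scheme is exactly persuasive if either the prior means of the risky actions or the possible receiver values are bounded away from $\varrho_E$.
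- Without $\varrho_E$-optimality, we obtain an exactly persuasive scheme of utility $(1-1/k)\mathrm{OPT}_k-\varepsilon$ if each action of interest can be induced with a constant margin.

Section 5 shows that three features of the main result cannot be improved. The slack in persuasiveness cannot be removed, and the running time can be polynomial neither in $1/\varepsilon$ nor in $r$.

The open question of [12] is posed for exact persuasiveness and a purely multiplicative ratio. We do not settle it in that literal form. Our answer for general instances uses the bicriteria guarantee of Dughmi and Xu [9], which [12] also adopts for symmetric priors given by samples. Our function $F$ is a tower of exponentials, so the results concern complexity and not practical computation.

**Techniques.** We first show that bad news concerns only a few actions. Lowering the posterior means of many independent actions requires an unlikely event. Hence, except for signals of small total probability, only a bounded set of actions ever has to be talked down.

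We add the most important signals to this set and condition on the hidden class and the rounded receiver values of the set. This splits the state space into a bounded number of *cells*. In each cell, choosing a recommendation is a single-item auction with independent bidders.

After a small loss, each remaining action bids rarely in *every* cell, however unlikely the cell is. Rare bids reveal little about an action, and they affect the other bidders only through their total rates. We guess these rates. The selection of $k$ actions then becomes a linear program with few coupling constraints, and Border's theorem turns its solution into a signaling scheme.

**Related Literature.** Dughmi, Kempe and Qiang [8] proved that persuasion with few signals has no constant-factor approximation in general. Aybas and Turkel [2] study the structure and value of coarse communication. Le Treust and Tomala [15] consider many copies of a problem and a noisy channel. Dughmi, Immorlica and Roth [7] treat constrained signaling in auctions. Besides the results above, [12] computes optimal $k$-signal schemes for several classes of symmetric priors.

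With unlimited signals, Dughmi and Xu [9] give a bicriteria FPTAS for any prior that can be sampled. It does not address the selection of actions. They also introduced Border's theorem [3] to persuasion, for i.i.d. actions, and showed that no exact analogue exists for non-identical actions. Our hardness proof uses the polytope from their argument, which builds on Gopalan, Nisan and Roughgarden [11]. Bicriteria guarantees for many receivers appear in [5].

If $\mathcal R$ is always indifferent, our problem is to select $k$ independent random variables with the largest expected maximum. This problem has approximation schemes by Chen et al. [6], Mehta et al. [17] and Segev and Singla [18]; see [16] for extensions. We borrow their general plan of guessing aggregate statistics and rounding. The new issue is that each selected action carries $n-1$ incentive constraints, which involve the other actions.

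## 2 Model

**Signaling with $k$ Signals.** Each action $i\in[n]$ has a random type $\theta_i$ from a finite set. The type determines a receiver value $\varrho_i=\varrho(\theta_i)$ and a sender value $\xi_i=\xi(\theta_i)\ge0$. After a common affine transformation, $\varrho_i\in[0,1]$.

The sender commits to a scheme with at most $k\geq2$ signals and observes $\boldsymbol\theta=(\theta_1,\dots,\theta_n)$. The receiver best responds to the signal and breaks ties in favor of the sender. The largest achievable sender utility is $\mathrm{OPT}_k$.

**Mixture Instances.** In an $r$-mixture instance, a class $c\in[r]$ is drawn first, and the types are independent given $c$. All distributions and values are listed as rational numbers. We write $\mu_j(c)=\mathbb E[\varrho_j\mid c]$. The sender can sample $c$ from its posterior given $\boldsymbol\theta$, so we let schemes depend on $(c,\boldsymbol\theta)$.

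**Partial Schemes.** A *partial scheme* $\varphi$ outputs $\sigma\in[n]\cup\{\bot\}$, where $\bot$ means that no recommendation has been assigned. Put
$$z_i=\Pr[\sigma=i],\qquad v_i=\mathbb E[\xi_i\mathbf 1_{\sigma=i}].$$
The *signals* of $\varphi$ are the actions with $z_i>0$. Its *mass* is $z(\varphi)=\sum_i z_i$ and its *value* is $v(\varphi)=\sum_i v_i$. A *scheme* is a partial scheme of mass $1$.

For $\alpha\ge0$, we call $\varphi$ *$\alpha$-persuasive* if
$$\mathbb E[(\varrho_j-\varrho_i)\mathbf 1_{\sigma=i}]\le\alpha z_i\qquad\text{for all }i,j\in[n].$$
For $\alpha=0$ we call it *persuasive*. It has *floor* $\varrho_0$ if $\mathbb E[(\varrho_i-\varrho_0)\mathbf 1_{\sigma=i}]\ge0$ for all $i$. *Deleting* a signal means replacing it by $\bot$. This preserves both properties.

By merging signals that induce the same action, $\mathrm{OPT}_k$ is the largest value of a persuasive scheme with at most $k$ signals [12, Lemma 1].

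**Lemma 1.** *Let $\varphi$ be an $\alpha$-persuasive partial scheme. Without decreasing its value, it can be turned into*

*(a) an $(\alpha+1-z(\varphi))$-persuasive scheme with the same signals, if $z(\varphi)>0$;*

*(b) an $\alpha$-persuasive scheme with at most one more signal.*

*Proof.* For (a), let $z=z(\varphi)$ and replace $\bot$ by $i$ with probability $z_i/z$. Signal $i$ now has probability $z_i/z$, and each of its constraints has left-hand side at most $\alpha z_i+(1-z)z_i/z$. For (b), replace $\bot$ by a best response to the event $\sigma=\bot$. ∎

**Single-Item Auctions.** We use Border's theorem [3] in the following algorithmic form [1, 4]. Let $B_i$, $i\in K$, be independent random variables with finite ranges, and let $g_i$ be $[0,1]$-valued functions. Consider randomized rules that see $(B_i)_{i\in K}$ and select at most one index. A rule with $\Pr[i\text{ is selected}\mid B_i]=g_i(B_i)$ for all $i$ exists if and only if
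$$\sum_{i\in K}\mathbb E[g_i(B_i)\mathbf 1_{B_i\in S_i}]\le1-\prod_{i\in K}(1-\Pr[B_i\in S_i])\qquad\text{for all sets }(S_i)_{i\in K}.\tag{1}$$
The condition can be tested in polynomial time. If it holds, a rule can be computed in polynomial time as a lottery over priority orders.

All our schemes are built from such rules and independent coin flips. The numbers $z_i$, $v_i$ and $\mathbb E[\varrho_j\mathbf 1_{\sigma=i}]$ are therefore sums of polynomially many explicit products, and both parts of Lemma 1 can be carried out efficiently.

## 3 Mixture Instances

**Theorem 1.** *There is a deterministic algorithm that takes an $r$-mixture instance with sender values in $[0,1]$, an integer $k$ and $\varepsilon>0$, and computes an $\varepsilon$-persuasive scheme with at most $k$ signals and value at least $\mathrm{OPT}_k-\varepsilon$. Its running time is $F(r,\varepsilon)$ times a fixed polynomial in the input size, for a computable function $F$.*

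Throughout this section, $1/\varepsilon\ge20$ is an integer. We prove the theorem with $18\varepsilon$ in place of $\varepsilon$.

### 3.1 Structure of Near-Optimal Schemes

For $T\subseteq[n]$, call a partial scheme *$(\alpha,T)$-anchored* if
$$\mathbb E[(\mu_j(c)-\varrho_i)\mathbf 1_{\sigma=i}]\le\alpha z_i\qquad\text{for all }i\in[n],\ j\notin T.$$
In such a scheme, what a signal reveals about the class is enough to keep $\mathcal R$ away from the actions outside $T$.

We construct one set $T$ that works for all schemes. Let $Y$ be the set of probability vectors on $[r]$ whose entries are multiples of $\varepsilon/r$. Every probability vector is within $\ell_1$-distance $\varepsilon$ of $Y$. Put $h_0=(|Y|/\varepsilon^2)^2$ and $\mu_j(y)=\sum_c y_c\mu_j(c)$.

If $n\le h_0$, let $T=[n]$. Otherwise, let $T_y$ consist of the $h_0$ actions with the largest $\mu_j(y)$, and let $T=\bigcup_{y\in Y}T_y$. In both cases $|T|\le|Y|h_0$.

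**Lemma 2.** *Every $\alpha$-persuasive partial scheme becomes $(\alpha+3\varepsilon,T)$-anchored after the deletion of signals of total mass at most $\varepsilon$.*

*Proof.* We may assume $n>h_0$. Define
$$\bar\varrho_y=\frac1{h_0}\sum_{j\in T_y}\varrho_j,\qquad X_y=\frac1{h_0}\sum_{j\in T_y}(\mu_j(c)-\varrho_j).$$
Given $c$, the summands of $X_y$ are independent, centered and bounded by $1$. Hence $\mathbb E|X_y|\le h_0^{-1/2}=\varepsilon^2/|Y|$.

Let $w$ be any $[0,1]$-valued random variable with $\mathbb Ew>0$. Let $y'$ be the distribution of $c$ when the prior is reweighted by $w$, and choose $y\in Y$ within distance $\varepsilon$ of $y'$. For $j\notin T$ and $j'\in T_y$,
$$\mu_j(y')\le\mu_j(y)+\varepsilon\le\mu_{j'}(y)+\varepsilon\le\mu_{j'}(y')+2\varepsilon.$$
Averaging over $j'$ and multiplying by $\mathbb Ew$ gives
$$\mathbb E[\mu_j(c)\,w]\le\mathbb E[(\bar\varrho_y+X_y+2\varepsilon)\,w]\qquad\text{for all }j\notin T.\tag{2}$$

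Apply this to $w=\mathbf 1_{\sigma=i}$ and call the resulting grid point $y(i)$. By $\alpha$-persuasiveness,
$$\mathbb E[(\mu_j(c)-\varrho_i)\mathbf 1_{\sigma=i}]\le(\alpha+2\varepsilon)z_i+\mathbb E[X_{y(i)}\mathbf 1_{\sigma=i}].$$
Delete $i$ if the last term exceeds $\varepsilon z_i$. The events $\sigma=i$ are disjoint, so the deleted mass is at most $\sum_y\mathbb E|X_y|/\varepsilon\le\varepsilon$. ∎

Our algorithm will enumerate the signals of large probability. The next lemma restricts them to a pool whose size does not depend on $n$.

**Lemma 3.** *Suppose the sender values lie in $[0,1]$, and let $D$ be a positive integer. One can efficiently compute a set $P\subseteq[n]$, of size bounded in terms of $r,\varepsilon,D$, with the following property. There is a $4\varepsilon$-persuasive partial scheme with at most $k$ signals, mass at least $1-2\varepsilon$ and value at least $\mathrm{OPT}_k-3\varepsilon$, in which every signal with $z_i>1/D$ belongs to $P$.*

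*Proof.* The *coarse value* of a type is $(\lfloor\varrho/\varepsilon\rfloor,\lfloor\xi/\varepsilon\rfloor)$. There are at most $J=(1+1/\varepsilon)^2$ coarse values. Call two actions *similar* if, given each class $c$, their probabilities for each coarse value agree after rounding down to a multiple of $\varepsilon^2/(2DJ)$. This is an equivalence relation with a bounded number of blocks. Let $P$ contain $D$ actions from each block, or the whole block if it is smaller.

Let $\varphi^*$ be an optimal scheme, with signal probabilities $z_i^*$. Fewer than $D$ signals have $z_i^*>1/D$. Swap each of them that lies outside $P$ with a distinct similar action in $P$ that is not such a signal. This defines a permutation $\pi$ that moves at most $2D$ actions.

Given $(c,\boldsymbol\theta)$, we generate a virtual state $\tilde{\boldsymbol\theta}$. If $\pi(i)=i$, put $\tilde\theta_i=\theta_i$. Otherwise, generate $\tilde\theta_i$ from $\theta_{\pi(i)}$ with fresh randomness, so that it has the law of $\theta_i$ given $c$. By similarity, this can be done so that the coarse values of $\tilde\theta_i$ and $\theta_{\pi(i)}$ differ with probability at most $\varepsilon^2/(2D)$. Then $(c,\tilde{\boldsymbol\theta})$ has the prior distribution. The event $\mathcal F$ that some pair of coarse values differs has probability at most $\varepsilon^2$.

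Run $\varphi^*$ on the virtual state. If it outputs $i$ and $\mathcal F$ does not occur, recommend $\pi(i)$. Let $d_i$ be the probability that it outputs $i$ and $\mathcal F$ occurs. Delete signal $\pi(i)$ if $d_i>\varepsilon z_i^*$.

The total mass lost is at most $\varepsilon^2+\varepsilon\le2\varepsilon$. Outside $\mathcal F$, real and virtual values differ by at most $\varepsilon$, which gives the bound on the value. A remaining signal $\pi(i)$ has probability $z_i^*-d_i\geq z_i^*/2$. Each of its constraints has left-hand side at most
$$2\varepsilon(z_i^*-d_i)+d_i\le4\varepsilon(z_i^*-d_i).$$
If its probability exceeds $1/D$, then $z_i^*>1/D$ and so $\pi(i)\in P$. ∎

### 3.2 Efficient Computation

The following proposition is the core of the paper. It makes no boundedness assumption on the sender values, which will matter in Section 4.

**Proposition 1.** *For all $r,h,\varepsilon$ there are a computable integer $N$ and an algorithm with the following property. The input consists of an $r$-mixture instance, an integer $k\ge1$, numbers $\alpha\ge0$, $V>0$ and $\varrho_0,Z\in[0,1]$, and sets $T,P\subseteq[n]$ with $|T|\le h$.*

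*Anything the algorithm returns is an $(\alpha+2\varepsilon)$-persuasive partial scheme with at most $k$ signals, floor $\varrho_0$ and mass at least $Z-6\varepsilon$. Suppose some partial scheme $\varphi$ satisfies the following conditions.*

1. *It has at most $k$ signals and floor $\varrho_0$, and it is $\alpha$-persuasive and $(\alpha,T)$-anchored.*
2. *It has $z(\varphi)\ge Z$ and $v(\varphi)\le V$.*
3. *Every $i$ with $z_i+v_i/V>1/N$ belongs to $P$.*

*Then the algorithm returns a partial scheme of value at least $v(\varphi)-6\varepsilon V$. The running time is $(|P|+1)^{2N}$ times a function of $r,h,\varepsilon$ times a fixed polynomial in the input size.*

**Parameters.** Put $x_\ell=(1-\varepsilon)^{\ell-1}$, and let $L$ be the least index with $x_L\le\varepsilon^3/2$. Define
$$\eta=x_L,\qquad\tau=\varepsilon\eta/2,\qquad\kappa=(1-\varepsilon)^3\geq 1/2.$$
Starting from $N_0=1$, define an increasing sequence by
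$$M_s=r(1+1/\varepsilon)^{h+2N_s},\qquad N_{s+1}=\left\lceil\frac{M_s}{\varepsilon}\Big(\frac1{\eta\tau}+L+2\Big)\right\rceil,$$
and let $N=N_{2/\varepsilon}$.

**Cells.** Given $H\subseteq[n]$, the *cell* of $(c,\boldsymbol\theta)$ is
$$\omega=\big(c,(\lfloor\varrho_j/\varepsilon\rfloor)_{j\in H}\big).$$
We only consider cells of positive probability. If $|H|\le h+2N_s$, there are at most $M_s$ of them. Conditioned on a cell, the types are independent.

Put $m_j(\omega)=\mathbb E[\varrho_j\mid\omega]$. For $j\in H$ we always have $|\varrho_j-m_j(\omega)|\le\varepsilon$. For $j\notin H$ we have $m_j(\omega)=\mu_j(c)$.

**Plans.** A *plan* for action $i$ consists of numbers $a_i(\omega,t,\ell)\ge0$ with $\sum_{\ell=1}^La_i(\omega,t,\ell)\le1$. In cell $\omega$ and with type $t$, the action *bids* $\ell$ with probability $a_i(\omega,t,\ell)$. With the remaining probability it does not bid. A bid $\ell$ asks to be recommended with probability $x_\ell$. Define
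$$b_i(\omega,t)=\sum_\ell x_\ell\,a_i(\omega,t,\ell),\qquad\lambda_i(\omega,\ell)=\mathbb E[a_i(\omega,\theta_i,\ell)\mid\omega].$$
We call $\lambda_i(\omega,\ell)$ a *load*. Writing $b_i$ for the random variable $b_i(\omega,\theta_i)$, put $\hat z_i=\mathbb E[b_i]$ and $\hat v_i=\mathbb E[b_i\xi_i]$.

The plan is *admissible* if
$$\mathbb E[b_i(\varrho_i-\varrho_0)]\ge0\qquad\text{and}\qquad\mathbb E[b_i(m_j(\omega)-\varrho_i)]\le(\alpha+\varepsilon)\hat z_i\quad\text{for all }j\ne i.\tag{3}$$
It is *$s$-light* if
$$\hat z_i+\hat v_i/V\le1/N_{s+1}\qquad\text{and}\qquad\sum_\ell\lambda_i(\omega,\ell)\le\tau\quad\text{for all }\omega.\tag{4}$$
All these conditions are linear in $a_i$.

**The Auction Algorithm.** A *guess* consists of:

- an index $0\le s<2/\varepsilon$;
- a set $H=T\cup H'$, where $H'\subseteq P$ and $|H'|\le2N_s$;
- a set $K_H\subseteq H$ with $|K_H|\le k$;
- capacities $C_g(\omega,\ell)\in[0,1/\eta+\zeta]$ for $g\in K_H\cup\{0\}$, which are multiples of $\zeta=\varepsilon^2/(2L(|H|+1))$.

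The index $g=0$ stands for all actions outside $H$ together. For each guess we run the following steps, and we discard the guess if a step is infeasible.

1. Choose an admissible plan for each $i\in K_H$, with $y_i=1$. Choose an admissible $s$-light plan and a number $y_i\in[0,1]$ for each $i\notin H$. Maximize $\sum_iy_i\hat v_i$ subject to $\lambda_i\le C_i$ for $i\in K_H$ and
$$\sum_iy_i\le k,\qquad\sum_iy_i\hat z_i\ge Z-2\varepsilon,\qquad\sum_{i\notin H}y_i\lambda_i(\omega,\ell)\le C_0(\omega,\ell)\quad\text{for all }\omega,\ell.\tag{5}$$
After multiplying the constraints on each plan by $y_i$, this is a linear program in the variables $y_i$ and $y_ia_i$.

2. Fix the plans, using the zero plan where $y_i=0$. Find an optimal vertex of the remaining linear program in $(y_i)_{i\notin H}$. Let $K$ be the set of all actions with $y_i=1$.

3. In each cell, let the actions in $K$ bid independently according to their plans. Use Border's theorem to find a rule under which a bid $\ell$ wins with probability exactly $\kappa x_\ell$ and an action without a bid never wins. Recommend the winner, and output $\bot$ if there is none.

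The algorithm returns the most valuable partial scheme found. The running time is as claimed. We prove the rest of Proposition 1 in three lemmas.

**Lemma 4.** *Every guess that is not discarded yields an $(\alpha+2\varepsilon)$-persuasive partial scheme with at most $k$ signals, floor $\varrho_0$ and mass at least $Z-6\varepsilon$. If the optimum in Step 1 is $W$, the value is at least $\kappa(W-\varepsilon V)$.*

*Proof.* System (5) has at most $M_sL+2$ constraints, so the vertex in Step 2 has at most that many fractional coordinates. By (4) and the definition of $N_{s+1}$, setting them to zero loses at most $\varepsilon$ in mass and $\varepsilon V$ in value.

Given the cell, the pairs of type and bid are independent across actions, and the rule sees only bids. Therefore
$$\Pr[\sigma=i\mid\omega,\theta_i]=\kappa\,b_i(\omega,\theta_i)\qquad\text{for }i\in K.$$
Since $\kappa\ge1-3\varepsilon$, the claims on mass and value follow. By (3), the floor holds and
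$$\mathbb E[(m_j(\omega)-\varrho_i)\mathbf 1_{\sigma=i}]\le(\alpha+\varepsilon)z_i\qquad\text{for }j\ne i.$$
It remains to show that $\mathbb E[(\varrho_j-m_j(\omega))\mathbf 1_{\sigma=i}]\le\varepsilon z_i$ for $j\neq i$. For $j\in H$ this is immediate.

For $j\notin H$, condition on $\omega$ and on a bid $\ell$ of action $i$. Let $I$ indicate that $i$ wins. Let $I'$ indicate that $i$ would win, with the same randomness, if $j$ did not bid. Then $I'$ is independent of $\theta_j$, and $\Pr[I\ne I']\le\tau$ by (4). Hence
$$\mathbb E[(\varrho_j-m_j(\omega))I]=\mathbb E[(\varrho_j-m_j(\omega))(I-I')]\le\tau\le\varepsilon\kappa x_\ell=\varepsilon\,\mathbb E[I].$$
Averaging over $\omega$ and the bid finishes the proof. ∎

Now let $\varphi$ be as in Proposition 1. We derive plans from it. If $b=\Pr[\sigma=i\mid\omega,\theta_i=t]$ is positive, take the largest $\ell\le L$ with $x_\ell\ge b$, and let $i$ bid $\ell$ with probability $b/x_\ell$. If $b=0$, it does not bid.

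These plans satisfy $b_i(\omega,t)=b$, so $\hat z_i=z_i$ and $\hat v_i=v_i$. Moreover,
$$\text{a bid }\ell<L\text{ is made only when }\Pr[\sigma=i\mid\omega,\theta_i]>(1-\varepsilon)x_\ell.\tag{6}$$
Their loads $\lambda_i^*$ satisfy
$$\sum_i\sum_\ell x_\ell\,\lambda_i^*(\omega,\ell)=\Pr[\sigma\ne\bot\mid\omega]\le1.\tag{7}$$
In particular, the total load in any cell is at most $1/\eta$.

**Lemma 5.** *There is a guess for which Step 1 has optimum at least $v(\varphi)-2\varepsilon V$.*

*Proof.* Give signal $i$ the weight $z_i+v_i/V$. The weights sum to at most $2$. Hence, for some $s<2/\varepsilon$, the signals with weight in $(1/N_{s+1},1/N_s]$ have total weight at most $\varepsilon$.

Let $H'$ be the set of signals of weight more than $1/N_s$. Then $H'\subseteq P$ and $|H'|\le2N_s$. Put $H=T\cup H'$, and let $K_H$ be the set of signals of $\varphi$ in $H$.

The plans derived from $\varphi$ for this $H$ are admissible. The first condition of (3) is the floor. For the second, note that
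$$\mathbb E[b_i(m_j(\omega)-\varrho_i)]=\mathbb E[(m_j(\omega)-\varrho_i)\mathbf 1_{\sigma=i}].$$
For $j\in H$ this is at most $(\alpha+\varepsilon)z_i$ by $\alpha$-persuasiveness. For $j\notin H$ it is at most $\alpha z_i$, because $\varphi$ is anchored.

Delete the signals outside $H$ whose plans are not $s$-light. Those of weight more than $1/N_{s+1}$ have total weight at most $\varepsilon$. Each of the others has load more than $\tau$ in some cell. There are at most $M_s/(\eta\tau)$ of these, so their total weight is at most $M_s/(\eta\tau N_{s+1})\le\varepsilon$.

Let $\lambda_0^*$ be the sum of the loads of the remaining signals outside $H$. For $g\in K_H\cup\{0\}$, obtain $C_g$ by rounding $\lambda_g^*$ up to multiples of $\zeta$. The remaining signals, with $y_i=1$, form a feasible solution of Step 1 with value at least $v(\varphi)-2\varepsilon V$. ∎

The algorithm may select very different actions from those of $\varphi$. The last lemma shows that respecting the capacities is enough for its auction to exist.

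**Lemma 6.** *For the guess constructed in Lemma 5, Step 3 is feasible in every cell.*

*Proof.* Fix a cell and omit it from the notation. We verify (1). We may assume that no set $S_i$ contains the outcome "no bid", since including it only increases the right-hand side.

For $i\in K$, put $u_i(\ell)=\lambda_i(\ell)\mathbf 1_{\ell\in S_i}$, and put $u_0=\sum_{i\in K\setminus H}u_i$. Below, $g$ ranges over $K_H\cup\{0\}$. The left-hand side of (1) is $\kappa\sum_{g,\ell}x_\ell u_g(\ell)$.

For $\ell<L$, let $u'_g(\ell)=\min\{u_g(\ell),\lambda_g^*(\ell)\}$. Define
$$U_g=\sum_{\ell<L}u'_g(\ell),\qquad d=\sum_g\sum_{\ell<L}\big(u_g(\ell)-u'_g(\ell)\big),\qquad\Lambda=\sum_gu_g(L),$$
$$A=1-e^{-U_0}\prod_{i\in K_H}(1-U_i),\qquad B=\sum_g\sum_{\ell<L}x_\ell u'_g(\ell).$$
Rounding the capacities added at most $\varepsilon^2/2$ in total, so $d\le\varepsilon^2/2$. Put $w=d+\eta\Lambda$. Using $1-a-b\le(1-a)e^{-b}$ for $a\in[0,1]$ and $b\ge0$, the two sides of (1) satisfy
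$$\mathrm{LHS}\le\kappa B+\kappa w,\qquad\mathrm{RHS}\ge A+(1-A)\big(1-e^{-d-\Lambda}\big).\tag{8}$$

We bound $B$ by an experiment on $\varphi$. Let the signals that remain in Lemma 5 bid according to their derived plans, using fresh randomness. *Mark* a bid $\ell<L$ of action $i$ independently with probability $u'_g(\ell)/\lambda_g^*(\ell)$, where $g=i$ for $i\in K_H$ and $g=0$ otherwise. By (6), $\varphi$ recommends a marked action with probability at least $(1-\varepsilon)B$.

Actions are marked independently. An action $i\in K_H$ is marked with probability $U_i$. The other actions are marked with probabilities $p_i\le\tau\le\varepsilon$, which sum to $U_0$. Since $1-p_i\ge e^{-p_i/(1-\varepsilon)}$, the probability that some action is marked is at most
$$1-(1-A)^{1/(1-\varepsilon)}\le\frac A{1-\varepsilon}.$$
Thus $(1-\varepsilon)^2B\le A$, that is, $\kappa B\le(1-\varepsilon)A$. We finish with three cases.

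- If $w\le\varepsilon^2$ and $A\ge\varepsilon$, then $\kappa w\le\varepsilon A$. By (8), $\mathrm{LHS}\le A\le\mathrm{RHS}$.
- If $w\le\varepsilon^2$ and $A<\varepsilon$, then
$$(1-A)(1-e^{-d-\Lambda})\ge(1-\varepsilon)(1-e^{-w})\ge(1-\varepsilon)^2w\ge\kappa w,$$
and (8) again gives (1).
- If $w>\varepsilon^2$, then $\Lambda\ge\varepsilon^2/(2\eta)\ge1/\varepsilon$, so $\mathrm{RHS}\ge1-e^{-1/\varepsilon}\ge1-\varepsilon$. By (7) and the choice of capacities, $\mathrm{LHS}\le\kappa(1+\varepsilon^2/2)\le1-\varepsilon$. ∎

By Lemmas 4–6, the algorithm returns value at least $\kappa(v(\varphi)-3\varepsilon V)\ge v(\varphi)-6\varepsilon V$. This proves Proposition 1.

*Proof of Theorem 1.* Compute $T$ as in Section 3.1. Let $N$ be the constant of Proposition 1 for $h=|Y|h_0$, and compute $P$ by Lemma 3 with $D=2N$.

Apply Lemma 2 to the partial scheme of Lemma 3. The result is $7\varepsilon$-persuasive and $(7\varepsilon,T)$-anchored. It has mass at least $1-3\varepsilon$ and value at least $\mathrm{OPT}_k-4\varepsilon$. Since $v_i\le z_i$, every signal with $z_i+v_i>1/N$ lies in $P$.

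Run the Auction Algorithm with $\alpha=7\varepsilon$, $V=1$, $\varrho_0=0$ and $Z=1-3\varepsilon$. Its output is $9\varepsilon$-persuasive, with mass at least $1-9\varepsilon$ and value at least $\mathrm{OPT}_k-10\varepsilon$. Lemma 1(a) turns it into an $18\varepsilon$-persuasive scheme. The quantities $h$, $N$ and $|P|$ are bounded in terms of $r$ and $\varepsilon$, which gives the running time. ∎

## 4 Multiplicative and Exact Guarantees

### 4.1 Independent Instances

Let $r=1$, and put $\mu_j=\mathbb E[\varrho_j]$ and $\varrho_E=\max_j\mu_j$. Following [12], an instance is *$\varrho_E$-optimal* if some optimal scheme has floor $\varrho_E$. For $\gamma\in(0,1]$, we call an instance *$\gamma$-separated* if at least one of the following holds.

- **(A)** Every action whose receiver value is not constant has $\mu_j\le\varrho_E-\gamma$.
- **(B)** Every action whose sender value is not identically zero has $|\varrho_i-\varrho_E|\ge\gamma$ for all its types.

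Condition (A) describes a safe outside option that is a priori better than all risky actions by a margin. It implies $\varrho_E$-optimality. Condition (B) holds, for example, if each product is worth $0$ or $1$ to the receiver and the a-priori best action is an outside option worth $1/2$ to the receiver and nothing to the sender. Neither condition bounds the sender values or excludes very rare types.

**Theorem 2.** *Fix $\varepsilon,\gamma\in(0,1]$. For every $\varrho_E$-optimal independent instance with nonnegative sender values and every $k\ge2$, one can compute in polynomial time an $\varepsilon$-persuasive scheme with at most $k$ signals and value at least $(1-\varepsilon)\mathrm{OPT}_k$. If the instance is $\gamma$-separated, the scheme can be made exactly persuasive.*

To obtain exactness, we mix in a small amount of a strictly persuasive scheme, a device familiar from robust persuasion [19]. The scheme we mix in uses the sequential coin flips of [12].

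**Lemma 7.** *In a $\gamma$-separated independent instance, let $\varphi$ be an $(\varepsilon\gamma^2/8)$-persuasive partial scheme with floor $\varrho_E$. Given the probabilities $b_i(t)=\Pr[\sigma=i\mid\theta_i=t]$, one can efficiently turn $\varphi$ into a persuasive partial scheme with no new signals and value at least $(1-\varepsilon)v(\varphi)$.*

*Proof.* First delete the signals of actions whose sender value is identically zero. Under (A), put $f_i=b_i$. Under (B), put $f_i=b_i\mathbf 1_{\varrho_i>\varrho_E}$. In the second case the floor gives
$$0\le\mathbb E[b_i(\varrho_i-\varrho_E)]\le\mathbb E[f_i]-\gamma(z_i-\mathbb E[f_i]).$$
So in both cases $\mathbb E[f_i]\ge\gamma z_i/2$.

Define a partial scheme $\psi$ as follows. Each action $i$ independently *fires* with probability $f_i(\theta_i)/2$, and $\psi$ recommends the smallest index that fires. Since $\sum_i\mathbb E[f_i]\le1$, it recommends $i$ with probability at least $\mathbb E[f_i]/4\ge\gamma z_i/8$.

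Conditioned on firing, an action has expected receiver value at least $\varrho_E$ under (A), and at least $\varrho_E+\gamma$ under (B). Conditioned on not firing, action $j$ therefore has expected value at most $\mu_j$. By independence, when $\psi$ recommends $i$, every $j\ne i$ has posterior mean at most $\mu_j$. Thus $i$ beats $j$ by at least $\gamma$, except possibly when (A) holds and $\varrho_j$ is constant.

Run $\varphi$ with probability $1-\varepsilon$ and $\psi$ with probability $\varepsilon$. In the exceptional case $\varrho_j\le\varrho_E$, and the constraint holds because both parts have floor $\varrho_E$. In every other case its left-hand side is at most
$$\frac{\varepsilon\gamma^2}8z_i-\varepsilon\gamma\cdot\frac{\gamma z_i}8=0.\qquad∎$$

*Proof of Theorem 2.* It suffices to obtain the ratio $1-3\varepsilon$. Let $\varphi^*$ be an optimal scheme with floor $\varrho_E$.

Suppose first that $k\le1/\varepsilon$. For each set $K$ of $k$ actions, optimize over schemes that recommend only actions in $K$, depend only on their types, have floor $\varrho_E$, and satisfy the incentive constraints within $K$. This is a linear program of polynomial size. Its solutions are persuasive, because the actions outside $K$ keep their prior means. If $K$ contains the signals of $\varphi^*$, then averaging $\varphi^*$ over the other types gives a solution of value $\mathrm{OPT}_k$.

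Now let $k>1/\varepsilon$. We first estimate $\mathrm{OPT}_k$. Let $G$ be the maximum of $\mathbb E[\xi_if(\theta_i)]$ over all $i$ and all $[0,1]$-valued $f$ with $\mathbb E[(\varrho_i-\varrho_E)f(\theta_i)]\ge0$. It can be found by linear programming. Each such $f$ defines a persuasive partial scheme with one signal, so $G\le\mathrm{OPT}_k$ by Lemma 1(b). Each signal of $\varphi^*$ defines such an $f$, so $\mathrm{OPT}_k\le kG$.

If $G=0$, revealing nothing is optimal. Otherwise, one of the numbers $V=2^tG$ with $0\le t\le\lceil\log_2k\rceil$ lies in $[\mathrm{OPT}_k,2\,\mathrm{OPT}_k]$. We try all of them and keep the best output.

If $\varphi^*$ has $k$ signals, delete the least valuable one. The result has at most $k-1$ signals and value at least $(1-\varepsilon)\mathrm{OPT}_k$. Its floor makes it $(0,\emptyset)$-anchored.

Apply Proposition 1 with $k-1$ signals, accuracy $\varepsilon_1=1/\lceil20/(\varepsilon\gamma^2)\rceil$, and
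$$\alpha=0,\qquad\varrho_0=\varrho_E,\qquad Z=0,\qquad T=\emptyset,\qquad P=[n].$$
We obtain a $2\varepsilon_1$-persuasive partial scheme with floor $\varrho_E$. Its value is at least $(1-\varepsilon-12\varepsilon_1)\mathrm{OPT}_k\ge(1-2\varepsilon)\mathrm{OPT}_k$. If the instance is $\gamma$-separated, apply Lemma 7. Finally, apply Lemma 1(b). ∎

### 4.2 Exact Persuasiveness without $\varrho_E$-Optimality

We return to mixture instances. Action $i$ is *$\gamma$-inducible* if there is a function $w_i(c,\boldsymbol\theta)\in[0,1]$ with
$$\mathbb E[(\varrho_i-\varrho_j)w_i]\ge\gamma\qquad\text{for all }j\ne i.$$
An action is $\gamma$-inducible for some $\gamma>0$ exactly when it is the unique best response to some posterior. The algorithm below is not given the functions $w_i$.

**Theorem 3.** *Consider $r$-mixture instances with sender values in $[0,1]$ in which every action is $\gamma$-inducible or has sender value identically zero. For every $k\ge2$, one can compute an exactly persuasive scheme with at most $k$ signals and value at least $(1-1/k)\mathrm{OPT}_k-\varepsilon$. The running time is a function of $r,\varepsilon,\gamma$ times a fixed polynomial in the input size.*

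*Proof.* We first compute substitutes for the $w_i$. Construct $T$ as in Section 3.1 with accuracy $\varepsilon'=1/\lceil20/\gamma\rceil$, and use cells of the same accuracy for $H=T$. Let $\bar w_i=\mathbb E[w_i\mid\omega,\theta_i]$. For $j\ne i$, independence within cells gives
$$\mathbb E[(\varrho_j-\varrho_i)\bar w_i]=\mathbb E[(m_j(\omega)-\varrho_i)w_i].$$
For $j\in T$ this is at most $-\gamma+\varepsilon'$. For $j\notin T$, inequality (2) bounds it by
$$\mathbb E[(\bar\varrho_y-\varrho_i)w_i]+3\varepsilon'\le-\gamma(1-1/h_0)+3\varepsilon'\le-\gamma/2.$$
So margin $\gamma/2$ is attained by a function of $(\omega,\theta_i)$ alone. We find such a function $\tilde w_i$ by linear programming.

Apply Theorem 1 with accuracy $\varepsilon\gamma/2$. Delete the signals of actions whose sender value is identically zero. If $k$ signals remain, delete the least valuable one. Call the result $\varphi$, with signal probabilities $z_i$.

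With probability $1-\varepsilon$, run $\varphi$. Otherwise, pick $i$ with probability $z_i$ and recommend it with probability $\tilde w_i$. Each incentive constraint of signal $i$ has left-hand side at most $(\varepsilon\gamma/2)z_i-\varepsilon z_i\gamma/2=0$. Lemma 1(b) now gives a persuasive scheme with at most $k$ signals and value at least $(1-1/k)\mathrm{OPT}_k-2\varepsilon$. Rescaling $\varepsilon$ finishes the proof. ∎

## 5 Limits of Approximation

### 5.1 Exact Persuasiveness

Theorem 1 fails for exactly persuasive schemes, already with two signals.

**Theorem 4.** *Fix $k\ge2$ and $0<\delta<1/k$. For independent instances with sender values in $\{0,1\}$, it is #P-hard under Turing reductions to distinguish $\mathrm{OPT}_k=1$ from $\mathrm{OPT}_k\le1-1/k+\delta$.*

The value of an efficiently executable scheme can be estimated by sampling. Hence, unless $\mathsf P^{\#\mathsf P}\subseteq\mathsf{BPP}$, no polynomial-time algorithm that always outputs a persuasive $k$-signal scheme achieves a constant ratio above $1-1/k$, or a constant additive loss below $1/k$.

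*Proof.* Let $X$ be uniform on $\{-1,1\}^m$, and let $f$ range over $[0,1]$-valued functions of $X$. For rational $d\in[0,1]^m$, define
$$p(d)=\max\big\{\mathbb E[f]:\ \mathbb E[f\cdot(X_j+d_j)]\le0\text{ for all }j\big\}.$$

*Deciding whether $p(d)\ge1/2$ is #P-hard.* This step follows [9, 11]. Consider the polytope
$$Q=\{(\mathbb E[fX_j])_{j\in[m]}:\ \mathbb E[f]=1/2\}\subseteq[-1/2,1/2]^m.$$
For an integer vector $a$, the maximum of $a\cdot u$ over $Q$ is $\frac12\mathbb E|a\cdot X|$. Computing this number is #P-hard. Indeed, with one more random sign $X_0$,
$$\mathbb E|a\cdot X+X_0|-\mathbb E|a\cdot X|=\Pr[a\cdot X=0],$$
which counts the solutions of a Partition instance.

The polytope $Q$ contains all points $\pm e_j/2$, and its vertices have coordinates in $2^{-m}\mathbb Z$. Linear optimization over $Q$ therefore reduces to membership [13, Section 4.3]. Finally, $Q$ is convex and invariant under sign changes of the coordinates. So $u\in[-1/2,1/2]^m$ lies in $Q$ if and only if $p(2|u_1|,\dots,2|u_m|)\ge1/2$.

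The number $p(d)$ is the optimum of a linear program over the polytope of all vectors $(\mathbb E[f],\mathbb E[fX_1],\dots,\mathbb E[fX_m])$, with $m$ additional constraints. The vertices of this polytope also have coordinates in $2^{-m}\mathbb Z$, so $p(d)$ has polynomial encoding length. Thus we can compute $\beta>0$, of polynomial encoding length, such that either $p(d)\ge1/2$ or $p(d)\le1/2-\beta$.

*The instance.* Choose an integer $M>\max\{3k^2/\beta,\,6k/\delta\}$ of polynomial encoding length. There are the following independent actions.

- For $j\in[m]$, a *rival* has receiver value $X_j+d_j\in[-1,2]$ and sender value $0$.
- Action $A_0$ has sender value $1$. Its receiver value is $0$ with probability $2/k$, and $-M$ otherwise.
- Actions $A_1,\dots,A_{k-1}$ have sender value $1$. Each is *high* with probability $1/M$. Its receiver value is $M(M/k+4)$ if it is high, and $-M$ otherwise.

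Rescaling the receiver values into $[0,1]$ does not affect persuasiveness.

*Suppose $p(d)\ge1/2$.* Take a feasible $f$ and scale it to have mean $1/2$. If some action is high, recommend the first high action. Otherwise, if $A_0$ has value $0$, recommend it with probability $f(X)$. In all remaining cases, recommend a uniformly random action among $A_1,\dots,A_{k-1}$.

The recommendation of $A_0$ is persuasive by the choice of $f$. When $A_i$ with $i\ge1$ is recommended, it is at least as good as each of $A_1,\dots,A_{k-1}$ in the realized state. Moreover, since $M\ge4k$,
$$\mathbb E[\varrho_{A_i}\mathbf 1_{\sigma=A_i}]\ge(1-k/M)(M/k+4)-M/k\ge2.$$
So it is also at least as good as $A_0$ and all rivals. Hence $\mathrm{OPT}_k=1$.

*Suppose $p(d)\le1/2-\beta$.* Consider any persuasive scheme with at most $k$ signals, and let $z_i$ be the probability that it recommends $A_i$. Comparison with a rival gives $\mathbb E[\varrho_{A_i}\mathbf 1_{\sigma=A_i}]\ge-1$. For $i\ge1$ this implies
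$$M/k+4-M(z_i-1/M)\ge-1,$$
so $z_i\le1/k+6/M$.

Let $t$ be the probability that $A_0$ is recommended while its value is $-M$. Then $t\le1/M$. Let $\mathcal E$ be the event that $A_0$ is recommended while its value is $0$. The constraint against rival $j$ gives
$$\mathbb E[(X_j+d_j)\mathbf 1_{\mathcal E}]\le-Mt+t\le0.$$
Thus $f=\frac k2\Pr[\mathcal E\mid X]$ is feasible in the definition of $p(d)$, and $z_0\le1/k-2\beta/k+1/M$.

It follows that $\sum_{i=0}^{k-1}z_i\le1-2\beta/k+6k/M<1$. So one of the $k$ signals must recommend a rival. At most $k-1$ of the actions $A_i$ are used, and the value is at most $(k-1)(1/k+6/M)\le1-1/k+\delta$. ∎

### 5.2 Running Time

The last two bounds hold even for a receiver who is always indifferent. Then every scheme is persuasive, and
$$\mathrm{OPT}_k=\max_{|K|=k}\mathbb E\big[\max_{i\in K}\xi_i\big].$$
This selection problem is known to be NP-hard for independent values [6, 17]. We include a short reduction because we need an inverse-polynomial gap.

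**Proposition 2.** *Unless $\mathsf P=\mathsf{NP}$, the running time in Theorems 1 and 2 cannot be made polynomial in $1/\varepsilon$, even for $r=1$. For a sufficiently small constant $\varepsilon$, the running time in Theorem 1 cannot be made polynomial in $r$.*

*Proof.* We reduce from Independent Set in cubic graphs. Let the edges be $e_1,\dots,e_m$, and create one action per vertex. Put $\nu=1/(2km)$ and $B_t=(1-\nu)^{m-t}$. Define
$$s_0=0,\qquad s_t=s_{t-1}+\frac{1}{2mB_t^k}.$$
Since $B_t^k\ge1/2$, we have $s_m\le1$. Let the $\xi_i\in\{s_0,\dots,s_m\}$ be independent, with
$$\Pr[\xi_i<s_t]=B_t(1-\nu\mathbf 1_{i\in e_t})\qquad\text{for }t\in[m].$$
These probabilities are nondecreasing in $t$, as required. If $|K|=k$ and $K$ spans $e(K)$ edges, then
$$\mathbb E\big[\max_{i\in K}\xi_i\big]=s_m-\frac1{2m}\sum_{t=1}^m(1-\nu)^{|K\cap e_t|}=s_m-\frac{m-3k\nu+\nu^2e(K)}{2m}.$$
Suppose an independent set of size $k$ exists, and take a scheme with additive or relative error below $\nu^2/(2m)$. Then every set of $k$ actions that contains its signals is independent.

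For the second claim, take an instance of Maximum Coverage with $r$ elements and sets $S_1,\dots,S_n$. Let $c$ be a uniformly random element and put $\xi_i=\mathbf 1_{c\in S_i}$. This is an $r$-mixture instance. By Feige's theorem [10], for every small constant $\delta>0$ it is NP-hard to distinguish $\mathrm{OPT}_k=1$ from $\mathrm{OPT}_k\le1-1/e+\delta$. ∎

The gap in Theorem 4 vanishes as $k$ grows. We do not know whether the guarantee $(1-1/k)\mathrm{OPT}_k-\varepsilon$ of Theorem 3 holds for all independent instances with sender values in $[0,1]$, without any margin. By Theorem 4, such a guarantee would be best possible.
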